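\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\calclayout

\newcommand{\R}{\mathfrak R}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fI}{\mathfrak I}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\tim}{\rightthreetimes}
\newcommand{\lto}{\longrightarrow}
\newcommand{\Contra}{{\operatorname{\mathsf{--Contra}}}}
\newcommand{\fl}{\mathsf{fl}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ctrtor}{Ctrtor}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
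\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Flat contramodules over arbitrary topological rings]
{Flat contramodules with projective covers are projective, \\
and flatness without a countable base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a flat contramodule over a complete, separated right
linear topological ring is projective whenever it has a projective
cover. Earlier results of Positselski and of Bazzoni, Positselski, and
\v S\v tov\'\i\v cek required stronger forms of flatness and further
restrictions on the ring or on the contramodule. We also prove that,
if the topology has a base at zero of infinite cardinality~$\lambda$,
then every flat contramodule is a $\lambda^+$-directed colimit of flat
contramodules with at most $\lambda$ generators and relations. In the
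second part of the paper we show that several other theorems about flat
contramodules fail without a countable base, even over commutative
rings. A directed colimit of free contramodules need not be
$2$-strictly flat, the flat/projective and the cotorsion periodicity
can both fail, and a nonzero flat contramodule may have no nonzero
morphisms to cotorsion contramodules.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By a theorem of Bass~\cite{Bas}, all left modules over a ring have
projective covers exactly when all flat left modules are projective.
One direction of this theorem holds for each module separately: over
any ring, a flat module which has a projective cover is
projective~\cite[Section~36.3]{Wis}.

Let $\R$ be a complete, separated topological ring in which the open
right ideals form a base of neighborhoods of zero. A left
\emph{$\R$-contramodule} is a module in which one can form infinite
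linear combinations whose coefficients converge to zero in~$\R$.
Contramodules form an abelian category with enough projective objects.
They enter ordinary module theory through endomorphism rings: for any
module $M$, the direct summands of direct sums of copies of $M$ form a
category equivalent to that of projective contramodules over the
topological ring of endomorphisms of~$M$ \cite{PS1}. A contramodule
$\fF$ is called \emph{flat} if the contratensor product
${-}\odot_\R\fF$ is an exact functor on discrete right
$\R$-modules~\cite{PR}. The work on contramodule versions of Bass'
theorem~\cite{P1,BPS,PS2} leads to the following question.
\emph{Is every flat contramodule with a projective cover projective?}

This question is the subject of~\cite[Section~3]{P1} and of the
paper~\cite{BPS}, where three partial answers were obtained. They
involve the derived functor $\Ctrtor^\R_*$ of the contratensor product.
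One calls $\fF$ \emph{$n$-strictly flat} if
$\Ctrtor_i^\R({-},\fF)=0$ for $1\le i\le n$. Positselski gave a
positive answer when $\fF$ is $1$-strictly flat and $\R$ has a base of
open \emph{two-sided} ideals~\cite[Proposition~3.4]{P1}. Bazzoni,
Positselski, and \v S\v tov\'\i\v cek~\cite{BPS} gave a positive answer
when $\fF$ is $\infty$-strictly flat of projective dimension at
most~$1$, and also, by a different method, when $\fF$ is a directed
colimit of projective contramodules. In all three cases $\fF$ is
$1$-strictly flat. This is a real restriction, as Positselski,
P\v r\'\i hoda, and Trlifaj constructed flat contramodules which are
not $1$-strictly flat~\cite[Section~13]{PPT}. To our knowledge, the
question was open even for rings with a countable base of open right
ideals.

Our main result, Theorem~\ref{main-thm}, answers the question
positively for every $\R$ and every flat contramodule. The covering
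property can be weakened as well. It is enough that $\fF$ be the
quotient of a projective contramodule by a subcontramodule lying in
its topological radical (Corollary~\ref{radical-cor}).

The proof is short. The arguments in~\cite{BPS} work with the kernel
of the cover. They need to know that this kernel is pure, or locally
split, and for a general flat contramodule it need not be either. We
use no such property of the kernel. Instead we apply Nakayama's lemma
on the other side of the contratensor product, to the finitely
generated discrete module spanned by the coefficients of one element.
This shows that a morphism from a projective contramodule to a flat
one is injective as soon as its contratensor products with the simple
discrete modules are.

A second theorem which holds with no restrictions on the topology
concerns directed colimits. For a ring with a countable base of open
two-sided ideals, Positselski~\cite{P2} proved that all flat
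contramodules are $\aleph_1$-directed colimits of countably presentable
flat ones. His proof describes a flat contramodule as a system of flat
modules over the discrete quotient rings. We use a form of
Villamayor's flatness criterion instead. It shows that, for any $\R$
with a base of at most $\lambda$ open right ideals, where $\lambda$ is
infinite, the category of flat contramodules is $\lambda^+$-accessible
(Theorem~\ref{accessible-thm}).

One may then wonder whether countability is needed anywhere in the
theory of flat contramodules. The second part of the paper shows that
it is, and that passing to strictly flat contramodules does not help.
For rings with a countable base, Positselski and Rosick\'y~\cite{PR}
proved that all flat contramodules are $\infty$-strictly flat and that
every contramodule embeds into a cotorsion one. If the base consists
of two-sided ideals, then the flat/projective periodicity theorem
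of~\cite{BG,Neem} and the cotorsion periodicity theorem of~\cite{BCE}
hold for contramodules~\cite{P2,P3}.

Over suitable commutative topological rings, we show that no two of the
conditions of $n$-strict flatness are equivalent
(Proposition~\ref{hierarchy-prop}), and that a directed colimit of
finitely generated free contramodules need not be $2$-strictly flat
(Theorem~\ref{colimit-thm}). So the result of~\cite{BPS} that such
colimits are $1$-strictly flat is the best possible. Both periodicity
theorems, as well as the existence of embeddings into cotorsion
contramodules, fail already for a base of cardinality~$\aleph_1$
(Theorems~\ref{periodicity-thm} and~\ref{no-embedding-thm}).

Section~\ref{prelim-secn} collects the facts about contramodules that
we quote from the literature. The main theorem is proved in
Section~\ref{covers-secn}, and the accessibility theorem in
Section~\ref{colimits-secn}. Sections~\ref{strict-secn}
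and~\ref{cotorsion-secn} contain the counterexamples.

\section{Preliminaries on Contramodules} \label{prelim-secn}

Our references for this section are \cite[Section~5]{PR},
\cite[Sections~1--2]{P1}, and \cite[Section~2]{BPS}. Throughout the
paper, $\R$ is a complete, separated topological ring which is
\emph{right linear}, that is, the open right ideals form a base of
neighborhoods of zero. The word \emph{base} will always mean a base of
neighborhoods of zero consisting of open right ideals.

For an abelian group $A$ and a set $X$, let $A[X]$ be the group of
finite formal linear combinations of elements of $X$ with coefficients
in~$A$. Put
$$
 \R[[X]]=\varprojlim\nolimits_{\fI}\,(\R/\fI)[X],
$$
where $\fI$ runs over the open right ideals. The elements of $\R[[X]]$
are the formal sums $\sum_x r_xx$ such that every $\fI$ contains all
but finitely many of the coefficients~$r_x$. For a closed right ideal
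$\fJ$, the sums with all coefficients in $\fJ$ form a subgroup
$\fJ[[X]]$.

The functor $X\longmapsto\R[[X]]$ is a monad on the category of sets,
and its algebras are called left \emph{$\R$-contramodules}. Thus, in a
contramodule $\fC$, the sum $\sum_xr_xc_x$ is defined for any family of
elements $c_x\in\fC$ and any family of coefficients $r_x$ converging to
zero. The sums with coefficients in $\fJ$ form a subgroup, denoted by
$\fJ\tim\fC$.

The category $\R\Contra$ of left contramodules is abelian and locally
presentable, and the forgetful functor to $\R$-modules is exact.
Morphisms from the \emph{free} contramodule $\R[[X]]$ to $\fC$
correspond to maps of sets $X\to\fC$. The image of such a morphism is
the subcontramodule \emph{generated} by the corresponding family of
elements. The projective contramodules are the direct summands of the
free ones. A continuous homomorphism $\R'\to\R$ induces an exact
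functor of restriction of scalars. This functor has a left adjoint,
which takes $\R'[[X]]$ to $\R[[X]]$ \cite[Section~1.9]{P1}.

A right $\R$-module $\cN$ is \emph{discrete} if all its elements have
open annihilators. Submodules and quotients of discrete modules are
discrete. The \emph{contratensor product} $\cN\odot\fC=\cN\odot_\R\fC$
is the quotient of $\cN\otimes_\R\fC$ by the relations
\begin{equation} \label{relation-eqn}
 b\odot\sum\nolimits_x r_xc_x=\sum\nolimits_x br_x\odot c_x.
\end{equation}
The sum on the right is finite because $\cN$ is discrete.

\begin{lem} \label{contratensor-lem}
\textup{(a)} The functor $\odot$ preserves colimits in each argument.
\par
\textup{(b)} The rule $b\odot\sum_xr_xx\longmapsto\sum_x(br_x)x$
defines an isomorphism $\cN\odot\R[[X]]\simeq\cN[X]$. \par
\textup{(c)} For an open right ideal\/ $\fI$, one has
$(\R/\fI)\odot\fC\simeq\fC/(\fI\tim\fC)$.
\end{lem}

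\begin{proof}
See~\cite[Sections~1.8 and~1.10]{P1}.
\end{proof}

A contramodule $\fF$ is \emph{flat} if the functor ${-}\odot\fF$ is
exact on discrete right modules. By the lemma, projective
contramodules are flat, and flatness is preserved by coproducts and
directed colimits.

The groups $\Ctrtor^\R_i(\cN,\fC)$ are the homology groups of the
contratensor product of $\cN$ with a projective resolution of~$\fC$.
A contramodule $\fF$ is \emph{$n$-strictly flat} if
$\Ctrtor^\R_i(\cN,\fF)=0$ for all discrete $\cN$ and all $1\le i\le n$.
It is \emph{$\infty$-strictly flat} if this holds for all~$n$. By
convention, ``$0$-strictly flat'' means flat. The next lemma is needed
only in the second part of the paper.

\begin{lem} \label{strict-lem}
\textup{(a)} Every\/ $1$-strictly flat contramodule is flat. \par
\textup{(b)} The kernel of an epimorphism from a flat contramodule to
a\/ $1$-strictly flat one is flat. \par
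\textup{(c)} Directed colimits of projective contramodules are\/
$1$-strictly flat.
\end{lem}

\begin{proof}
All three assertions are stated in~\cite[Section~2]{BPS}. Part~(c) is
one of the results of that paper; for~(a) and~(b), see
also~\cite[Section~2]{P1}.
\end{proof}

\section{Projective Covers of Flat Contramodules} \label{covers-secn}

The following proposition is the main step. For modules over a
discrete ring, the argument with the coefficients of an element of a
free module is a classical one. What matters here is that it uses
exactness only in the discrete argument of the contratensor product.

\begin{prop} \label{local-criterion-prop}
Let $f\colon\fP\to\fF$ be a morphism from a projective
$\R$-contramodule to a flat one. Assume that the map $\cS\odot f$ is
injective for every simple discrete right $\R$-module~$\cS$. Then the
map $\cN\odot f$ is injective for every discrete right
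$\R$-module~$\cN$, and the morphism $f$ is injective.
\end{prop}

\begin{proof}
Choose a projective contramodule $\fP'$ such that $\fP\oplus\fP'$ is
free. Replacing $f$ by $f\oplus\id_{\fP'}$, we may assume that
$\fP=\R[[X]]$.

Suppose that $\xi=\sum_xb_xx\in\cN[X]=\cN\odot\fP$ is a nonzero element
annihilated by $\cN\odot f$. Let $\cL\subset\cN$ be the submodule
generated by the coefficients~$b_x$. It is nonzero and finitely
generated, so it has a simple quotient module~$\cS$, which is discrete.
Consider the commutative diagram
$$
 \begin{array}{ccccc}
 \cN[X] & \longleftarrow & \cL[X] & \lto & \cS[X] \\[2pt]
 \big\downarrow && \big\downarrow && \big\downarrow \\[2pt]
 \cN\odot\fF & \longleftarrow & \cL\odot\fF & \lto & \cS\odot\fF
 \end{array}
$$
whose vertical maps are induced by~$f$. The element $\xi$ belongs to
$\cL[X]$. Since $\fF$ is flat, the map $\cL\odot\fF\to\cN\odot\fF$ is
injective, so the image of $\xi$ in $\cL\odot\fF$ is zero. Hence the
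image $\bar\xi\in\cS[X]$ of $\xi$ is annihilated by $\cS\odot f$. But
the coefficients of $\bar\xi$ generate $\cS$, so $\bar\xi\ne0$. This
contradicts the assumption and proves the first assertion.

Now let $c=\sum_xr_xx$ belong to the kernel of~$f$. For any open right
ideal $\fI$, the element $(1+\fI)\odot c=\sum_x(r_x+\fI)x$ is
annihilated by $(\R/\fI)\odot f$, so it vanishes. Thus every $r_x$
belongs to all open right ideals. As $\R$ is separated, we get $c=0$.
\end{proof}

A \emph{projective cover} of a contramodule $\fC$ is an epimorphism
$p\colon\fP\to\fC$ from a projective contramodule such that every
endomorphism $u$ of $\fP$ with $pu=p$ is an automorphism. The next
lemma is essentially~\cite[Proposition~3.2]{BPS}. We include a proof
for completeness.

\begin{lem} \label{cover-lem}
If $p\colon\fP\to\fC$ is a projective cover, then $\cS\odot p$ is an
isomorphism for every simple discrete right $\R$-module~$\cS$.
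\end{lem}

\begin{proof}
Let $c\in\ker p$, and let $\alpha\colon\fP\to\R$ be any morphism of
contramodules. Given $r\in\R$, consider the morphism
$\beta\colon\R\to\fP$ with $\beta(1)=rc$. Then $p(\id-\beta\alpha)=p$,
so $\id-\beta\alpha$ is an automorphism of~$\fP$. It follows that
$\id-\alpha\beta$ is an automorphism of $\R$, with the inverse
$\id+\alpha(\id-\beta\alpha)^{-1}\beta$. This automorphism is the right
multiplication by $1-r\alpha(c)$. So $1-r\alpha(c)$ is invertible for
all $r$, and $\alpha(c)$ belongs to the Jacobson radical of the abstract
ring~$\R$. In particular, $\cS\alpha(c)=0$.

Embed $\fP$ as a direct summand into $\R[[X]]$, and apply this to the
coordinate projections. We see that all coefficients of $c$
annihilate~$\cS$. By Lemma~\ref{contratensor-lem}(b), $b\odot c=0$ in
$\cS\odot\fP\subset\cS[X]$ for all $b\in\cS$. So the map
$\cS\odot\ker p\to\cS\odot\fP$ is zero, and the assertion follows by
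right exactness.
\end{proof}

\begin{thm} \label{main-thm}
Let\/ $\R$ be a complete, separated right linear topological ring. Then
every flat left\/ $\R$-contramodule which has a projective cover is
projective.
\end{thm}

\begin{proof}
Let $p\colon\fP\to\fF$ be a projective cover of a flat contramodule.
By Lemma~\ref{cover-lem} and Proposition~\ref{local-criterion-prop},
the epimorphism $p$ is injective. So it is an isomorphism.
\end{proof}

Let $\fH\subset\R$ be the \emph{topological Jacobson radical}, that is,
the intersection of all open maximal right
ideals~\cite[Section~6]{P1}. The kernel of a projective cover
$\fP\to\fC$ is always contained in $\fH\tim\fP$
\cite[Proposition~3.2]{BPS}. So the following statement strengthens
the theorem.

\begin{cor} \label{radical-cor}
Let\/ $\fP$ be a projective $\R$-contramodule, and let\/
$\fK\subset\fH\tim\fP$ be a subcontramodule such that\/ $\fP/\fK$ is
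flat. Then\/ $\fK=0$.
\end{cor}

\begin{proof}
The annihilator of a nonzero element of a simple discrete module $\cS$
is an open maximal right ideal. Hence $\cS\fH=0$.
By~\eqref{relation-eqn}, the map $\cS\odot\fK\to\cS\odot\fP$ vanishes.
So Proposition~\ref{local-criterion-prop} applies to the morphism
$\fP\to\fP/\fK$.
\end{proof}

\begin{rem}
For $\fK=\fP$, the corollary says that $\fH\tim\fP\ne\fP$ for every
nonzero projective contramodule~$\fP$. This recovers the Nakayama
lemma of~\cite[Proposition~3.7]{BPS}, which was proved there by means
of topological rings of infinite matrices.
\end{rem}

\section{Accessibility of the Category of Flat Contramodules}
\label{colimits-secn}

Villamayor's criterion~\cite[Proposition~2.2]{Ch} says that the
quotient of a free module $P$ by a submodule $K$ is flat if and only if
any finitely many elements of $K$ are fixed by some homomorphism
$P\to K$. For contramodules, the elements have to be fixed only modulo
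a given open right ideal. Call a morphism $g\colon\R[[X]]\to\fC$
\emph{finitary} if $g(x)=0$ for all but finitely many $x\in X$.

\begin{prop} \label{villamayor-prop}
Let\/ $\fK\subset\fP=\R[[X]]$ be the subcontramodule generated by a
family of elements $(c_y)_{y\in Y}$, and let $B$ be a base in\/~$\R$.
The following conditions are equivalent:
\begin{enumerate}
\item the contramodule\/ $\fF=\fP/\fK$ is flat;
\item for any $a_1,\dotsc,a_m\in\fK$ and any open right ideal\/ $\fI$,
there is a finitary morphism $g\colon\fP\to\fK$ such that
$a_i-g(a_i)\in\fI[[X]]$ for all~$i$;
\item for any finite subset $Y_0\subset Y$ and any\/ $\fI\in B$, there
is a finitary morphism $g\colon\fP\to\fK$ such that
$c_y-g(c_y)\in\fI[[X]]$ for all $y\in Y_0$.
\end{enumerate}
\end{prop}

\begin{proof}
We will also view $g$ as an endomorphism of~$\fP$.

(1)\,$\Longrightarrow$\,(2)
Let $\cN=(\R/\fI)^m$, with the standard generators $e_1,\dotsc,e_m$.
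Consider the element
$$
 \xi=\sum\nolimits_i e_i\odot a_i=\sum\nolimits_{x\in X_0}b_xx
 \;\in\;\cN\odot\fP=\cN[X],
$$
where $X_0\subset X$ is finite. Let $\cL\subset\cN$ be the submodule
generated by the elements $b_x$, so that $\xi\in\cL[X]$. The image of
$\xi$ in $\cN\odot\fF$ is zero. By flatness, so is its image in
$\cL\odot\fF$. Hence $\xi$ comes from an element of $\cL\odot\fK$.
The latter group is a quotient of $\cL\otimes_\R\fK$, so we can write
$\xi=\sum_{x\in X_0}b_x\odot l_x$ with $l_x\in\fK$.

Put $g(x)=l_x$ for $x\in X_0$ and $g(x)=0$ otherwise. Then
$(\cN\odot g)(\xi)=\xi$. In other words,
$\sum_ie_i\odot(a_i-g(a_i))=0$ in $\cN[X]=((\R/\fI)[X])^m$, which is the
desired property.

(2)\,$\Longrightarrow$\,(1)
Let $\cL\subset\cN$ be discrete modules, and let $\xi\in\cL[X]$ have
zero image in $\cN\odot\fF$. We have to show that its image in
$\cL\odot\fF$ is zero. In $\cN[X]$ we have $\xi=\sum_{i=1}^mb_i\odot a_i$
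with $b_i\in\cN$ and $a_i\in\fK$. Choose an open right ideal $\fI$
annihilating all~$b_i$, and let $g$ be as in~(2). Then
$(\cN\odot g)(\xi)=\xi$. Since $\cL[X]$ is a subgroup of $\cN[X]$, we
also have $(\cL\odot g)(\xi)=\xi$. As $g$ factors through $\fK$, the
element $\xi$ comes from $\cL\odot\fK$.

(2)\,$\Longrightarrow$\,(3) is clear.

(3)\,$\Longrightarrow$\,(2)
Write $a_i=\sum_ys_{i,y}c_y$ with coefficients converging to zero. The
set $Y_0$ of all $y$ such that $s_{i,y}\notin\fI$ for some $i$ is
finite. By continuity of the multiplication, there is $\fJ\in B$ with
$s_{i,y}\fJ\subset\fI$ for all $i$ and all $y\in Y_0$. Choose $g$ as
in~(3) for $Y_0$ and~$\fJ$. Then
$$
 a_i-g(a_i)=\sum\nolimits_y s_{i,y}\,(c_y-g(c_y)).
$$
Every summand belongs to $\fI[[X]]$: for $y\in Y_0$ by the choice of
$\fJ$, and for $y\notin Y_0$ because $\fI$ is a right ideal. Sums in
$\R[[X]]$ are computed coordinatewise and $\fI$ is closed, so the whole
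sum belongs to $\fI[[X]]$.
\end{proof}

Let $\lambda$ be an infinite cardinal. We call a contramodule
\emph{$\lambda$-presented} if it is the cokernel of a morphism
$\R[[Y]]\to\R[[X]]$ with $|X|$, $|Y|\le\lambda$. For presentable
objects and accessible categories we follow the terminology
of~\cite{AR}.

\begin{lem} \label{presented-lem}
Assume that\/ $\R$ has a base of cardinality at most~$\lambda$. Then
\par
\textup{(a)} every element of\/ $\R[[X]]$ has at most $\lambda$ nonzero
coefficients; \par
\textup{(b)} every $\lambda$-presented contramodule is a
$\lambda^+$-presentable object of\/ $\R\Contra$; \par
\textup{(c)} direct summands of $\lambda$-presented contramodules are
$\lambda$-presented.
\end{lem}

\begin{proof}
Every nonzero coefficient lies outside some member of the base, and
each member misses only finitely many coefficients. This proves~(a).
It follows that $\R$ is a $\lambda^+$-presentable object of $\R\Contra$
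\cite[Section~1.1]{PR}. Such objects are closed under colimits of
diagrams of size at most $\lambda$ \cite[Proposition~1.16]{AR}, which
gives~(b). In~(c), the complementary summand has at most $\lambda$
generators, and it suffices to add them to the relations.
\end{proof}

\begin{thm} \label{accessible-thm}
Let $\lambda$ be an infinite cardinal, and let\/ $\R$ be a complete,
separated right linear topological ring with a base of cardinality at
most~$\lambda$. Then every flat left\/ $\R$-contramodule is a
$\lambda^+$-directed colimit of $\lambda$-presented flat contramodules.
The category\/ $\R\Contra_\fl$ of flat contramodules is
$\lambda^+$-accessible, and its $\lambda^+$-presentable objects are the
$\lambda$-presented flat contramodules.
\end{thm}

\begin{proof}
Let $B$ be a base with $|B|\le\lambda$. Write a flat contramodule as
$\fF=\R[[X]]/\fK$, where $\fK$ is generated by $(c_y)_{y\in Y}$.
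Consider the pairs of subsets $X'\subset X$, $Y'\subset Y$ of
cardinality at most $\lambda$ such that $c_y\in\R[[X']]$ for all
$y\in Y'$. For such a pair, let $\fF(X',Y')$ be the cokernel of the
morphism $\R[[Y']]\to\R[[X']]$ taking $y$ to~$c_y$.

These pairs form a $\lambda^+$-directed poset. By
Lemma~\ref{presented-lem}(a), any two subsets of $X$ and $Y$ of
cardinality at most $\lambda$ are contained in such a pair. The free
contramodule functor preserves colimits, being a left adjoint. Hence
$\fF$ is the colimit of the contramodules $\fF(X',Y')$. We claim that
the pairs for which $\fF(X',Y')$ is flat are cofinal.

For every finite $Y_0\subset Y$ and every $\fI\in B$, fix a morphism
$g_{Y_0,\fI}$ as in Proposition~\ref{villamayor-prop}(3). Express each
of its finitely many nonzero values on $X$ as a linear combination of
the elements~$c_y$. By Lemma~\ref{presented-lem}(a), the indices $y$
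involved form a set $T(Y_0,\fI)$ of cardinality at most~$\lambda$.

Given a pair $(X',Y')$, add to $Y'$ the sets $T(Y_0,\fI)$ for all
finite $Y_0\subset Y'$ and $\fI\in B$, and repeat this step $\omega$
times. We obtain a set $Y''$ of cardinality at most $\lambda$ which
contains $T(Y_0,\fI)$ for all finite $Y_0\subset Y''$ and all
$\fI\in B$. Enlarge $X'$ to a set $X''$ so that $(X'',Y'')$ is one of
our pairs. For $Y_0\subset Y''$, the restriction of $g_{Y_0,\fI}$ to
$\R[[X'']]$ is a finitary morphism into the subcontramodule generated by
$(c_y)_{y\in Y''}$. Thus $\fF(X'',Y'')$ satisfies condition~(3) of
Proposition~\ref{villamayor-prop}, and so it is flat. This proves the
claim and the first assertion of the theorem.

The full subcategory $\R\Contra_\fl$ is closed under directed colimits.
So its $\lambda$-presented objects are $\lambda^+$-presentable in it by
Lemma~\ref{presented-lem}(b), and it is $\lambda^+$-accessible. By the
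first assertion, every $\lambda^+$-presentable object of
$\R\Contra_\fl$ is a direct summand of a $\lambda$-presented one. It
remains to use Lemma~\ref{presented-lem}(c).
\end{proof}

\section{Strict Flatness without a Countable Base} \label{strict-secn}

All rings in this section and the next one are commutative. We will
use topologies in which no infinite family of nonzero elements converges
to zero. This device comes from~\cite[Section~6]{PR}
and~\cite[Section~13]{PPT}.

Let $\Gamma=\bigoplus_{\alpha<\omega_1}\mathbb Z$, ordered by declaring
an element positive if its last nonzero coordinate is positive. This is
a totally ordered abelian group of cardinality~$\aleph_1$ in which every
countable subset has a strict upper bound. Let $\Gamma_+$ be the monoid
of its nonnegative elements. Fix a field $k$ and consider the monoid
algebras
$$
 V=k[\Gamma_+]\;\subset\;L=k[\Gamma],
$$
with the basis elements written as~$t^\gamma$. Both are domains, and
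$L$ is the localization of $V$ at the elements~$t^\gamma$.

\begin{lem} \label{modules-lem}
Let $A$ be a commutative $k$-algebra and $n\ge1$. Endow the ring
$R=A\otimes_kV^{\otimes n}=A[\Gamma_+^n]$ with the topology whose base
is formed by the ideals $I_\gamma=(t_1^\gamma,\dotsc,t_n^\gamma)$,
$\gamma\in\Gamma_+$. Then $R$ is complete and separated, and
$R[[X]]=R[X]$ for all sets~$X$. Consequently, $R$-contramodules are the
same as $R$-modules, and\/ $\Ctrtor^R_*=\Tor^R_*$.
\end{lem}

\begin{proof}
An element of $\varprojlim_\gamma(R/I_\gamma)[X]$ is a function
$\Gamma_+^n\times X\to A$ whose support has finite intersection with
$[0,\gamma)^n\times X$ for every~$\gamma$. Every countable subset of
$\Gamma_+^n\times X$ is contained in one of these sets. So the support
has no countably infinite subset, and therefore it is finite. This
proves the first two assertions. It follows that the monads defining
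contramodules and modules coincide, and that the
relations~\eqref{relation-eqn} already hold in the tensor product.
\end{proof}

\begin{lem} \label{vanishing-lem}
Let\/ $\R$ be commutative, and let $T\subset\R$ be a subset which meets
every open ideal. If all elements of $T$ act invertibly on a
contramodule\/ $\fC$, then\/ $\Ctrtor_i^\R(\cN,\fC)=0$ for all discrete
$\cN$ and all $i\ge0$. In particular, $\fC$ is $\infty$-strictly flat.
\end{lem}

\begin{proof}
Compute $\Ctrtor_i^\R(\cN,\fC)$ using a free resolution of~$\fC$. It is
a subquotient of a module $\cN[X]$, hence a discrete module. So each of
its elements is annihilated by some $t\in T$. On the other hand,
multiplication by $t$ is an endomorphism of the resolution lifting an
automorphism of~$\fC$. So $t$ acts invertibly on
$\Ctrtor_i^\R(\cN,\fC)$.
\end{proof}

For $n=1$, the existence statement in the next proposition is due
to~\cite[Section~13]{PPT}.

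\begin{prop} \label{hierarchy-prop}
For every $n\ge1$, there is a commutative topological ring with a base of
cardinality~$\aleph_1$ and a contramodule over it which is
$(n-1)$-strictly flat but not $n$-strictly flat.
\end{prop}

\begin{proof}
Take $R=V^{\otimes n}$ as in Lemma~\ref{modules-lem} and
$H=(L/V)^{\otimes n}$, the tensor powers being taken over~$k$. By the
K\"unneth formula, the $n$-th tensor power $C_\bullet$ of the two-term
complex $V\to L$ is a resolution of $H$, concentrated in the homological
degrees $0,\dotsc,n$. We have $C_n=R$. For $j<n$, the term $C_j$ is a
direct sum of localizations of $R$, in each of which all the elements
$t_i^\gamma$ are inverted for some~$i$. So $C_\bullet$ is a flat
resolution, and $\cN\otimes_RC_j=0$ for $j<n$ and $\cN$ discrete. Thus
$\Ctrtor_j^R(\cN,H)$ vanishes for $j\ne n$ and is isomorphic to $\cN$
for $j=n$.
\end{proof}

Directed colimits of projective modules are flat, so the rings of
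Lemma~\ref{modules-lem} cannot be used to test whether
Lemma~\ref{strict-lem}(c) is optimal. For this we use square-zero
extensions.

Let $S$ be a commutative ring, and let
$$
 0\lto M\lto S[X_1]\lto S[X_0]\lto G\lto0
$$
be an exact sequence of $S$-modules. Endow $\fB=\Hom_S(M,S)$ with the
topology in which the annihilators of finite subsets of $M$ form a base
of neighborhoods of zero. It is complete and separated. Let
$\R=S\oplus\fB$ be the ring in which $\fB$ is an ideal with $\fB^2=0$.
Taking the open submodules of $\fB$ as a base makes $\R$ a complete,
separated commutative topological ring. Its quotient $S=\R/\fB$ is a
discrete $\R$-module.

Let $\Phi$ be the functor from $S$-modules to $\R$-contramodules left
adjoint to the restriction of scalars along the inclusion of the discrete
ring $S$ into~$\R$.

\begin{prop} \label{stable-prop}
The group\/ $\Ctrtor_2^\R(S,\Phi(G))$ is isomorphic to the quotient of\/
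$\Hom_S(M,M)$ by the subgroup of endomorphisms which factor through free
$S$-modules.
\end{prop}

\begin{proof}
A family $(b_x)_{x\in X}$ in $\fB$ converges to zero if and only if, for
each $m\in M$, only finitely many $b_x(m)$ are nonzero. Such a family is
the same as a homomorphism $M\to S[X]$. Therefore
$$
 \Phi(S[X])=\R[[X]]=S[X]\oplus\Hom_S(M,S[X]).
$$
For a homomorphism $u$ of free $S$-modules, the morphism $\Phi(u)$ has
the same matrix as~$u$. So it acts by $u$ on the first summand and by
composition with $u$ on the second one. Since $\Phi$ is right exact, we
obtain an exact sequence of contramodules
$$
 0\lto\fZ\lto\R[[X_1]]\lto\R[[X_0]]\lto\Phi(G)\lto0,
 \qquad \fZ=M\oplus\Hom_S(M,M).
$$
By dimension shifting and Lemma~\ref{contratensor-lem}(b--c), the group
$\Ctrtor_2^\R(S,\Phi(G))$ is the kernel of the map
\begin{equation} \label{kernel-eqn}
 \fZ/(\fB\tim\fZ)\lto S[X_1].
\end{equation}

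Let us compute $\fB\tim\fZ$. Take a family $(b_y)_{y\in Y}$ converging
to zero in $\fB$ and elements $z_y=(m_y,\phi_y)\in\fZ$. Since
$\fB^2=0$, the sum $\sum_yb_yz_y$ is equal to $(0,\psi)$, where
$\psi(m)=\sum_yb_y(m)m_y$. The endomorphisms $\psi$ of this form are
exactly the compositions $M\to S[Y]\to M$. The map~\eqref{kernel-eqn} is
injective on the summand $M$ and vanishes on the other summand, and the
proposition follows.
\end{proof}

\begin{thm} \label{colimit-thm}
There is a complete, separated commutative topological ring\/ $\R$ with a
base of open ideals and a directed colimit\/ $\fF$ of finitely generated
free\/ $\R$-contramodules which is not\/ $2$-strictly flat. Over this
ring, the $\infty$-strictly flat contramodules are not closed under
directed colimits, and the\/ $1$-strictly flat contramodules are not
closed under kernels of epimorphisms.
\end{thm}

\begin{proof}
Let $G$ be a flat module of projective dimension at least~$3$ over a
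commutative ring~$S$. For example, an ideal in a valuation domain is
flat, and it has projective dimension~$3$ if its minimal number of
generators is~$\aleph_2$ \cite{Os}. Then the module $M$ above is not
projective, so $\id_M$ does not factor through a free module. By
Proposition~\ref{stable-prop}, the contramodule $\fF=\Phi(G)$ is not
$2$-strictly flat.

By the Govorov--Lazard theorem~\cite{Gov,Laz}, the module $G$ is a
directed colimit of finitely generated free modules. As $\Phi$ preserves
colimits, $\fF$ is a directed colimit of finitely generated free
contramodules. In particular, it is $1$-strictly flat by
Lemma~\ref{strict-lem}(c). The kernel $\fK$ of the epimorphism
$\R[[X_0]]\to\fF$ is not $1$-strictly flat, because
$\Ctrtor_1^\R(S,\fK)\simeq\Ctrtor_2^\R(S,\fF)\ne0$.
\end{proof}

\begin{rem}
The contramodules $H$ in Proposition~\ref{hierarchy-prop} are flat for a
degenerate reason: all their contratensor products vanish. The
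contramodule $\fK$ in the last proof is of a different kind. It is flat
by Lemma~\ref{strict-lem}(b), it is not $1$-strictly flat, and it is a
subcontramodule of a free contramodule.
\end{rem}

\section{Periodicity and Cotorsion Contramodules without a Countable
Base} \label{cotorsion-secn}

A contramodule $\fC$ is called \emph{cotorsion} if $\Ext^1(\fF,\fC)=0$
in $\R\Contra$ for all flat contramodules~$\fF$. The flat contramodules
occurring below are $\infty$-strictly flat. So the counterexamples
remain valid if flatness is replaced by any of its strict forms, in the
definition of a cotorsion contramodule as well. We keep the notation
$k$, $V$, and $L$ from Section~\ref{strict-secn}.

\begin{thm} \label{periodicity-thm}
Let $R=V[\eps]/(\eps^2)$, with the base formed by the ideals
$t^\gamma R$. \par
\textup{(a)} There is a short exact sequence of $R$-contramodules\/
$0\to Z\to P\to Z\to0$ in which $P$ is free, while $Z$ is
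$\infty$-strictly flat and not projective. \par
\textup{(b)} There is a short exact sequence of $R$-contramodules\/
$0\to Q\to E\to Q\to0$ in which $E$ is injective, hence cotorsion, while
$Q$ is not cotorsion.
\end{thm}

\begin{proof}
By Lemma~\ref{modules-lem}, we are working in the category of
$R$-modules.

Part~(a): let $(F_\bullet,d)$ be a free resolution of the $V$-module~$L$.
Put $P=\bigoplus_{i\ge0}R\otimes_VF_i$. Define an $R$-linear
endomorphism $\partial$ and a $V$-linear endomorphism $h$ of $P$ by
$$
 \partial(a+\eps b)=da+\eps\,db+(-1)^i\eps a,
 \qquad h(a+\eps b)=(-1)^ib
 \qquad (a,b\in F_i).
$$
Then $\partial^2=0$ and $\partial h+h\partial=\id$. So the kernel $Z$ of
$\partial$ coincides with its image. We obtain an exact sequence
$0\to Z\to P\to Z\to0$ and a free resolution $\dotsb\to P\to P$ of~$Z$.
Thus, for any $R$-module $N$ and any $j\ge1$, the group $\Tor_j^R(N,Z)$
is the homology of $N\otimes_RP$ with respect to~$\partial$.

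If $\eps N=0$, this homology is
$\bigoplus_i\Tor_i^V(N,L)=N\otimes_VL$. For $N=V$ it is nonzero, so $Z$
is not projective. For a discrete module $N$ with $\eps N=0$, it
vanishes. Any discrete module $\cN$ is an extension of $\cN/\eps\cN$ by
$\eps\cN$, and both are discrete and annihilated by~$\eps$. Hence $Z$ is
$\infty$-strictly flat.

Part~(b): let $Q$ be the field of fractions of $V$, viewed as an
$R$-module with $\eps Q=0$. It is an injective $V$-module, so
$E=\Hom_V(R,Q)\simeq R\otimes_VQ$ is an injective $R$-module. The exact
sequence $0\to Q\to E\to Q\to0$ does not split, because $\eps E\ne0$.
So $\Ext^1_R(Q,Q)\ne0$. By Lemma~\ref{vanishing-lem}, the contramodule
$Q$ is $\infty$-strictly flat. Therefore it is not cotorsion.
\end{proof}

Our last example uses the well-known fact that there are no nonzero
divisible contramodules over a ring of formal power series. This ring is
also a source of incomplete cotorsion pairs in~\cite[Section~4]{PR}. The
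point here is that a torsion contramodule of the kind needed for such an
example can be flat.

Consider the rings $R_m=V[z]/(z^m)$, topologized as in
Lemma~\ref{modules-lem}, and put
$$
 \R=\varprojlim\nolimits_{m,\gamma}V[z]/(t^\gamma,z^m)
 =\varprojlim\nolimits_mR_m=V[[z]].
$$
This is a complete, separated commutative topological ring. Its ideals
$(t^\gamma,z^m)$ form a base of cardinality~$\aleph_1$.

\begin{thm} \label{no-embedding-thm}
Over the topological ring\/ $\R=V[[z]]$, there is a nonzero
$\infty$-strictly flat contramodule from which every morphism to a
cotorsion contramodule is zero. In particular, it cannot be embedded
into a cotorsion contramodule.
\end{thm}

\begin{proof}
Put $L_m=L[z]/(z^m)$ for $m\ge1$. By Lemma~\ref{modules-lem}, this is an
$R_m$-contramodule. Restricting scalars, we get exact sequences of
$\R$-contramodules
$$
 0\lto L_m\overset z\lto L_{m+1}\lto L_1\lto0.
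$$
The contramodule $L_1=L$ is $\infty$-strictly flat by
Lemma~\ref{vanishing-lem}, applied to the set of all
elements~$t^\gamma$.

Let $\fC$ be any contramodule with $\Ext^1(L_1,\fC)=0$, and let
$f_1\colon L_1\to\fC$ be a morphism. By induction, we can choose
morphisms $f_m\colon L_m\to\fC$ such that $f_{m+1}(za)=f_m(a)$ for all
$a\in L_m$. Fix $a\in L$, view it as a constant polynomial in each
$L_m$, and put $c_m=f_m(a)$. Then $zc_{m+1}=c_m$. The sequence $z^m$
converges to zero in $\R$, so the sum $s=\sum_{m\ge0}z^mc_{m+1}$ is
defined in~$\fC$. By associativity of infinite sums,
$$
 s=c_1+\sum\nolimits_{m\ge1}z^{m-1}(zc_{m+1})
 =c_1+\sum\nolimits_{m\ge1}z^{m-1}c_m=c_1+s.
$$
Hence $f_1(a)=c_1=0$. As $a$ was arbitrary, $f_1=0$.
\end{proof}

\end{document}
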